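\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zpos}{\mathbb{Z}_{>0}}
\newcommand{\Af}{\mathbf{A}_f}
\newcommand{\calb}{\mathcal{B}}
\newcommand{\calo}{\mathcal{O}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\inv}{inv}

\title{Strong approximation over $\Z$ on Mordell--Schinzel varieties}
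\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove local--global principles over $\Z$ for the log Calabi--Yau varieties $x_0x_1\cdots x_d=G(x_1,\ldots,x_d)$. On a large class of surfaces, integral points are dense in the product of the $\ell$-adic integral points over almost all primes $\ell$. On explicit families, the Brauer--Manin obstruction is the only obstruction to strong approximation. In every dimension $d\geq3$ we prove the analogue of the Mordell--Schinzel conjecture, in the stronger form that integral points are not thin, and we prove strong approximation for diagonal $G$. The proofs use $p$-adically unbounded orbits of cluster mutations as a substitute for units. All results are unconditional.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Mordell--Schinzel varieties}
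Let $G\in\Z[x_1,\ldots,x_d]$ have nonzero constant term. Following de Saint Germain--Zhang \cite{SZ}, we call the affine hypersurface
\[
 Y_G:\quad x_0x_1\cdots x_d=G(x_1,\ldots,x_d)
\]
a Mordell--Schinzel variety. It is log Calabi--Yau when smooth \cite[Section~2]{SZ}. We denote by $Y_G(\Zpos)$ its set of solutions in positive integers.

For $d=2$ we write the equation as $xyz=G(x,y)$. Let $m,n$ be the degrees of $A(x)=G(x,0)$ and $B(y)=G(0,y)$, let $a,b$ be their leading coefficients, and let $c=G(0,0)$. When $mn\geq4$, put
\[
 \Delta=abc^{m+n-4}.
\]

Let $\Af$ be the ring of finite ad\`eles of $\Q$. A variety $X$ over $\Q$ satisfies \emph{strong approximation} if $X(\Q)$ is dense in $X(\Af)$. This implies the integral Hasse principle for every model of $X$ over $\Z$. We call an adelic point $(P_v)$ \emph{approximable} if each neighbourhood of its image in $X(\Af)$ contains a rational point on the same connected component of $X(\R)$ as $P_\infty$. On a smooth variety, approximable points are orthogonal to $\Br X$ for the Brauer--Manin pairing. We use the word \emph{thin} in Serre's sense \cite[Chapter~9]{Se}. A set that is not thin is Zariski dense.

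\subsection{The Mordell--Schinzel program}
Mordell \cite{Mo} asserted in 1952 that $xyz=G(x,y)$ always has infinitely many integer solutions. This fails in low degree, but Schinzel \cite[Theorem~4]{Sc} proved it for $m,n\geq3$ and $|abc|>1$. Koll\'ar--Li \cite{KL} conjectured it for all $m,n\geq3$ and settled the case $m=n=3$, using automorphisms constructed by Koll\'ar--Villalobos-Paz \cite{KVP}. The difficulty in the remaining cases is that all the obvious solutions can have finite orbits \cite[Example~5]{KL}.

For $G$ with nonnegative coefficients, de Saint Germain--Zhang \cite{SZ} showed that $Y_G(\Zpos)$ is finite if $mn<4$, infinite if $mn=4$, and Zariski dense if $mn>4$. For $mn=4$ they proved that it is not dense when $\Delta=1$, and conjectured that it is dense when $\Delta>1$.

These results transport solutions with monomial coordinates along a recursion. They do not determine which congruence classes contain solutions. For instance, they do not decide whether $kxyz=G(x,y)$ is soluble for a given $k$. Individual equations of this form are treated by Grechuk \cite{Gr}; see also \cite[Remark~6]{KL}.

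Local--global principles on log K3 surfaces are poorly understood in general. Harpaz \cite{Hz} proved the existence of $S$-integral points on certain surfaces fibred in conics. On Markoff surfaces the integral Hasse principle can fail \cite{GS,LM}, and integral points fail to be dense in the local integral points away from any finite set of places \cite{CTWX}. We show that Mordell--Schinzel varieties behave very differently.

\subsection{Main results}
Our first two theorems concern surfaces.

\begin{maintheorem}\label{thm:A}
Let $G\in\Z[x,y]$ with $c\neq0$. Suppose that either
\begin{enumerate}[label=(\roman*)]
\item $mn\geq4$ and $|\Delta|>1$, or
\item $m,n\geq3$, $|\Delta|=1$, and $A$ or $B$ is reducible over $\Q$.
\end{enumerate}
Then there is $N_0\geq1$ such that $Y_G(\Z)$ is dense in $\prod_{\ell\nmid N_0}Y_G(\Z_\ell)$. In particular, $Y_G(\Z)$ is not thin. If $G$ has nonnegative coefficients, the same holds for $Y_G(\Zpos)$.
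\end{maintheorem}

By the results of \cite{SZ} just quoted, the statement on positive points fails when $mn<4$, and when $mn=4$ and $\Delta=1$. For two families we obtain an exact answer at all places.

\begin{maintheorem}\label{thm:B}
Let $G\in\Z[x,y]$ with $c\neq0$. Suppose that either
\begin{enumerate}[label=(\roman*)]
\item $G=ax^m+by^n+c$ with $(m-1)(n-1)>1$, and some prime $p$ satisfies $m\nmid v_p(a/c)$ and $n\nmid v_p(b/c)$, or
\item $Y_G$ is smooth and $G$ is as in Theorem~\ref{thm:A}(ii).
\end{enumerate}
Then an adelic point of $Y_G$ is approximable if and only if it is orthogonal to $\Br Y_G$.
\end{maintheorem}

As a consequence, the cubic surface $xyz=x^3+y^3+c$ satisfies strong approximation whenever $c$ is not a cube (Corollary~\ref{cor:cubic}).

In higher dimension, no condition on the coefficients is needed. The next theorem contains the analogue of the Mordell--Schinzel conjecture for every $d\geq3$, which is the case where all $m_i\geq3$.

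\begin{maintheorem}\label{thm:C}
Let $d\geq3$ and $G\in\Z[x_1,\ldots,x_d]$ with $G(0)\neq0$. Let $m_i$ be the degree of the restriction of $G$ to the $x_i$-axis. If $(m_1-1)(m_2-1)>1$ and $m_3\geq1$, then $Y_G(\Z)$ is not thin, and hence is Zariski dense. If $G$ has nonnegative coefficients, the same holds for $Y_G(\Zpos)$.
\end{maintheorem}

\begin{maintheorem}\label{thm:D}
Let $d\geq3$, let $a_1,\ldots,a_d,c$ be nonzero integers, and let $m_1,\ldots,m_d\geq1$ with $(m_1-1)(m_2-1)>1$. Then the variety
\[
 x_0x_1\cdots x_d=a_1x_1^{m_1}+\cdots+a_dx_d^{m_d}+c
\]
satisfies strong approximation.
\end{maintheorem}

\begin{remark*}
Our method gives no new integral points on surfaces with $|\Delta|=1$ and $A,B$ both irreducible. In particular, we do not settle the Mordell--Schinzel conjecture for $d=2$.
\end{remark*}

\subsection{Proof overview and organization}
All four theorems follow from an approximation criterion for surfaces, Theorem~\ref{thm:criterion}. Away from a finite set of primes, its proof must solve $x\mid B(y)$ and $y\mid A(x)$ in prescribed congruence classes. Over a ring with many units one could fix the ideals $(x)$ and $(y)$, and then adjust their generators to meet each condition separately. Over $\Z$ there are no such units.

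In Section~\ref{sec:dyn} we find a substitute. Four mutations give an automorphism $\sigma$ of $Y_G$ over $\Q$. Suppose that the orbit of a $p$-adic point tends to infinity. Then, eventually, $\sigma^j$ moves its neighbourhoods in the same way as multiplication of $x$ and $y$ by certain powers of $p$. We may therefore use those powers as units, provided that we apply $\sigma^{-j}$ at the end. Applied to monomial points, this is the construction of Mordell and Schinzel as interpreted in \cite[Paragraph~16]{KL}. We apply it to arbitrary local data.

The available powers of $p$ are very sparse, but they depend $\pi$-adically analytically on $j$ for other primes $\pi$. Hence they solve $x\mid B(y)$ for \emph{every} $x$ composed of finitely many chosen primes, once $y$ lies in a fixed congruence class. We then take $y$ to be essentially a prime modulo which the chosen primes generate a subgroup of small index, and use their exponents to solve $y\mid A(x)$. The obstructions come from reciprocity laws, which we describe in Section~\ref{sec:brauer}. The construction occupies Section~\ref{sec:div}. Its analytic input is the primitive root argument of Gupta--Murty \cite{GM} and Heath-Brown \cite{HB}. For rings with infinitely many units, primitive roots were applied to related divisibility problems by Cooke--Weinberger \cite{CW} and Vsemirnov \cite{Vs}.

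Section~\ref{sec:surfaces} proves Theorems~\ref{thm:A} and~\ref{thm:B}. In Section~\ref{sec:higher} we fibre a variety of higher dimension in surfaces. Their constant term varies, so we can choose fibres with unbounded $p$-adic orbits. This gives Theorems~\ref{thm:C} and~\ref{thm:D}. Section~\ref{sec:examples} gives applications to the integral Hasse principle.

\section{Mutations and $p$-adic dynamics}\label{sec:dyn}

In this section we construct $\sigma$ and study its orbits over $\Q_p$. Let $R$ be $\Z$ or a polynomial ring over $\Z$, let $G\in R[x,y]$ have $c\neq0$ and $mn\geq4$, and put $Y=Y_G$. In statements about $p$-adic points we take $R=\Z$.

After translating $z$ by a polynomial in $x,y$, we may assume that $G=A+B-c$. Write $A=c+xA^*$ and $B=c+yB^*$. On $Y$ we have
\begin{equation}\label{eq:basic}
\begin{gathered}
 x(yz-A^*)=B,\qquad y(xz-B^*)=A,\\
 (yz-A^*)(xz-B^*)=cz+A^*B^*.
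\end{gathered}
\end{equation}
We identify $T=\{xy\neq0\}\subset Y$ with $\G_m^2$ by the coordinates $(x,y)$. By \eqref{eq:basic}, a point of $T(\Q_\ell)$ with $x,y\in\Z_\ell$ lies in $Y(\Z_\ell)$ if
\begin{equation}\label{eq:integral}
 y\in\Z_\ell^\times\text{ and }x\mid B(y),\qquad\text{or}\qquad x\in\Z_\ell^\times\text{ and }y\mid A(x).
\end{equation}

\subsection{The automorphism}
Define polynomials $E_k$, periodic in $k\in\Z$ with period $4$, by
\[
 E_0=\frac{A(t)}c,\quad E_1=\frac{B(t)}c,\quad E_2=\frac{t^mA(1/t)}a,\quad E_3=\frac{t^nB(1/t)}b.
\]
Let $d_k$ and $\gamma_k$ be the degree and leading coefficient of $E_k$. Thus $\gamma_0,\ldots,\gamma_3$ are $a/c$, $b/c$, $c/a$, $c/b$. We have $E_k(0)=1$ and $\gamma_kE_{k+2}(t)=t^{d_k}E_k(1/t)$. Define rational functions $x_k$ on $Y$ by
\[
 x_0=x,\qquad x_1=y,\qquad x_{k-1}x_{k+1}=E_k(x_k).
\]
Any two consecutive $x_k$ generate the function field. The next lemma is a form of the construction in \cite{KVP}.

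\begin{lemma}\label{lem:sigma}
Over $R[1/abc]$, the coordinate ring of $Y$ is generated by any four consecutive $x_k$, and $\sigma^*x_k=x_{k+4}$ defines an automorphism $\sigma$ of $Y$.
\end{lemma}

\begin{proof}
Let $\calo_k$ be the algebra generated by $x_{k-1},\ldots,x_{k+2}$. By \eqref{eq:basic}, $\calo_0$ is the coordinate ring. Modulo $x_{k+1}\calo_k$ we have $x_kx_{k+2}\equiv1$, so
\[
 \gamma_kE_{k+2}(x_{k+2})\equiv x_{k+2}^{d_k}E_k(x_k)\equiv0.
\]
Hence $x_{k+3}\in\calo_k$. Symmetrically $x_{k-2}\in\calo_k$, so all the $\calo_k$ coincide. The last assertion follows from periodicity.
\end{proof}

\subsection{Stable and escaping points}

\begin{definition}
A point $P\in Y(\Q_p)$ is \emph{stable} if it has arbitrarily small open neighbourhoods $U$ such that $\sigma^M(U)=U$ for some $M\geq1$. It is \emph{escaping} if $|x_k(P)|_p\to\infty$ as $k\to+\infty$.
\end{definition}

\begin{lemma}\label{lem:good}
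\begin{enumerate}
\item If $p\nmid\Delta$, every point of $Y(\Z_p)$ is stable.
\item Let $(m-1)(n-1)>1$. Suppose that all roots of $A$ have $p$-adic absolute value $r_0$, and all roots of $B$ have $p$-adic absolute value $r_1$. Put $r_{k+2}=1/r_k$ for all $k$. Then $P\in Y(\Q_p)$ is stable if $|x_k(P)|\leq r_k$ for $-1\leq k\leq2$, and is escaping otherwise. In the first case, $|x(P)|=r_0$ or $|y(P)|=r_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) An automorphism over $\Z_p$ permutes the finitely many congruence classes modulo each power of $p$. So it suffices to show that $\sigma$ is an automorphism over $\Z[1/\Delta]$. Unless $m=n=2$, this is Lemma~\ref{lem:sigma}. If $m=n=2$, then $E_2(t)=E_0(ct/a)$ and $E_3(t)=E_1(ct/b)$. It follows that $\sigma$ is the square of the product of the Vieta involutions $x\mapsto(yz-A^*)/a$ and $y\mapsto(xz-B^*)/b$, which fix $z$.

(2) Work over a finite extension $F$ of $\Q_p$ containing roots $\lambda_0$ of $A$ and $\lambda_1$ of $B$, and put $\lambda_{k+2}=1/\lambda_k$. Replacing $x_k$ by $x_k/\lambda_k$, we may assume that all $r_k=1$. The $E_k$ then have coefficients in $\calo_F$ and unit leading coefficients. By the proof of Lemma~\ref{lem:sigma}, any four consecutive $x_k$ generate the same $\calo_F$-algebra. Its $\calo_F$-points are stable as in (1). At such a point, $|x_0|<1$ gives $|x_{-1}x_1|=1$, so $|x_1|=1$.

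At any other point, $X_k=\log|x_k(P)|$ is positive for at least one of any four consecutive $k$. Whenever $X_k>0$ we have
\[
 X_{k-1}+X_{k+1}=d_kX_k\geq2X_k.
\]
Suppose that $X_{k+1}\geq X_k>0$ for some $k$. From there on the sequence is convex and nondecreasing, and it is nonconstant because $mn>4$. So it tends to infinity. If there is no such $k$, then $X_k>0$ always implies $X_{k-1}>X_k$. The whole sequence is then positive and strictly decreasing, which is impossible for a discrete valuation.
\end{proof}

For $\xi=(\xi_1,\xi_2)\in\Z^2$, write $p^\xi=(p^{\xi_1},p^{\xi_2})\in T(\Q)$.

\begin{lemma}\label{lem:escape}
Let $U\subset Y(\Q_p)$ be a neighbourhood of an escaping point $P$. For every sufficiently large $i$ we have $\sigma^iP\in T(\Q_p)$, and there are an open subgroup $V\subset T(\Z_p)$, an integer $M\geq1$ and an affine automorphism $\phi$ of $\Z^2$ such that
\[
 \sigma^{i+j}(U)\supset p^{\phi^j(0)}\cdot\sigma^i(P)\cdot V\qquad(j\geq0,\ M\mid j).
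\]
The second coordinate of $\phi^j(0)$ tends to $-\infty$.
\end{lemma}

\begin{proof}
Let $V=(1+p^\nu\Z_p)^2$ with $\nu\geq1$. Suppose that $|t|$ exceeds the absolute values of all roots of $E_k$. Factoring $E_k$ shows that $E_k(t\eta)/E_k(t)\in1+p^\nu\Z_p$ for $\eta\in1+p^\nu\Z_p$. So the map $(s,t)\mapsto(t,E_k(t)/s)$ sends the coset $(s,t)V$ onto a coset of $V$. Hence there is $i_0$, independent of $\nu$, with $\sigma(\sigma^i(P)V)=\sigma^{i+1}(P)V$ for $i\geq i_0$. Choose $\nu$ with $\sigma^{i_0}(P)V\subset\sigma^{i_0}(U)$. Then $\sigma^i(P)V\subset\sigma^i(U)$ for all $i\geq i_0$.

Let $\mu$ be the composite of the monomial maps $(s,t)\mapsto(t,\gamma_kt^{d_k}/s)$ for $k=1,\ldots,4$. Since $E_k(t)/(\gamma_kt^{d_k})\to1$ as $|t|\to\infty$, we have $\sigma^{i+1}(P)V=\mu(\sigma^iP)V$ for all large $i$. On
\[
 T(\Q_p)/V=p^{\Z^2}\times T(\Z_p)/V,
\]
the map $\mu$ is the product of an affine automorphism of $\Z^2$ and a permutation of a finite set. Let $M$ be the order of the permutation. Let $\phi$ be the affine automorphism, with the origin moved to the valuation vector of $\sigma^iP$. The last assertion holds because $P$ is escaping.
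\end{proof}

\subsection{An integral torus chart}
Assume that $m\geq2$, as we may after exchanging $x$ and $y$. Define constants by
\[
 \kappa_0=\kappa_1=1,\qquad\kappa_2=c,\qquad\kappa_{k-1}\kappa_{k+1}=\kappa_k^{d_k}/\gamma_k\quad(k\geq2),
\]
and put $\hat x_k=\kappa_kx_k$. Then $\hat x_2=B(y)/x$. For $k\geq2$ we have $\hat x_{k-1}\hat x_{k+1}=\hat E_k(\hat x_k)$, where $\hat E_k(t)=\kappa_{k-1}\kappa_{k+1}E_k(t/\kappa_k)$ is monic. The functions
\[
 u=\hat x_8,\qquad v=\hat x_9
\]
are coordinates on the torus $\sigma^{-2}(T)$. Part (1) below is a case of the Laurent phenomenon used in \cite[Section~4]{SZ}. We prove it directly, since the same computation gives (2).

\begin{proposition}\label{prop:chart}
\begin{enumerate}
\item We have $\hat E_k\in R[t]$ for $k\geq2$, and $x,y,z\in R[u^{\pm1},v^{\pm1}]$.
\item Let $R=\Z$. A point with $u,v\in\Z_p^\times$ is a smooth point of $Y_{\Q_p}$ and lies in $Y(\Z_p)$. It is escaping if $p\mid\Delta$, and stable otherwise.
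\end{enumerate}
\end{proposition}

\begin{proof}
Regard the $\kappa_k$ as Laurent monomials in the letters $a,b,c$. Put $s=mn-n-2$. Then $s\geq0$, with equality only for $m=n=2$, and
\[
 \kappa_3=ac^{m-1},\qquad\kappa_4=a^nbc^s,\qquad\kappa_5=a^{mn-2}b^mc^{m(s-1)+2}.
\]
Put $q_0=b\kappa_4$ and $q_k=\kappa_{k+4}/\kappa_k$ for $k\geq1$. Then $q_{k-1}q_{k+1}=q_k^{d_k}$ for all $k\geq1$. Let $Q_k$ be the exponent of one of the three letters in $q_k$. The displayed formulas give $d_1Q_1\geq2Q_0\geq0$. If $d_kQ_k\geq2Q_{k-1}\geq0$, then $Q_{k+1}\geq d_kQ_k/2$, and so $d_{k+1}Q_{k+1}\geq2Q_k$. Thus all $Q_k$ are positive, except that $c$ does not occur when $m=n=2$. In other words, each $q_k$ is a monomial in exactly the letters occurring in $\Delta$.

Let $\alpha,\beta$ run through the roots of $A,B$. The roots of $\hat E_2,\ldots,\hat E_5$ are $\kappa_2/\alpha$, $\kappa_3/\beta$, $\kappa_4\alpha$, $\kappa_5\beta$. They are integral over $R$, because $c/\alpha$, $c/\beta$, $a\alpha$, $b\beta$ are. The roots of $\hat E_{k+4}$ are $q_k$ times those of $\hat E_k$. Hence $\hat E_k\in R[t]$ for $k\geq2$, and $\hat E_k\equiv t^{d_k}$ modulo each prime factor of $\Delta$ for $k\geq6$.

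Fix a prime element of $R$. Extend its valuation to the function field so that $\hat x_1,\hat x_2$ are units with algebraically independent residues. Since the $\hat E_k$ are monic and integral, every later pair $\hat x_k,\hat x_{k+1}$ has the same property. So this valuation is the Gauss valuation in $u,v$. It is nonnegative on $y=\hat x_1$, $x=B(y)/\hat x_2$ and $z=(\hat x_2+A^*(x))/y$. These functions are Laurent polynomials in $u,v$ over $R[1/abc]$ by Lemma~\ref{lem:sigma}, so their coefficients lie in $R$. This proves (1).

If $p\mid\Delta$ and $u,v\in\Z_p^\times$, then $\hat x_k\in\Z_p^\times$ for all $k\geq8$. Therefore $|x_k|_p=|\kappa_k|_p^{-1}\to\infty$. The rest of (2) follows from (1) and Lemma~\ref{lem:good}.
\end{proof}

We write $P^*\in Y(\Z)$ for the point $u=v=1$. If $G$ has nonnegative coefficients, then so do the $E_k$, and $P^*$ is positive.

\section{The Brauer group}\label{sec:brauer}

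In this section we identify the reciprocity conditions that we shall need. Take $R=\Z$. Let $K$ be the splitting field of $A(t^2)B(t^2)$. Let $\calb\subset\Br T$ be the finite group generated by the quaternion algebra $(x,y)$ and the cyclic algebras $(x,\chi)$, $(y,\chi)$, where $\chi$ runs through the characters $\Gal(K/\Q)\to\Q/\Z$.

The surface $Y_\Q$ is covered by the open set $\{xx_2=E_1(y),\ y\neq0\}$ and its analogue with $x\neq0$. So it is normal. Its smooth points are dense in $Y(\Q_\ell)$, since a singular point $(x,x_2,y)=(0,0,\beta)$ is a limit of points $(t,0,\beta)$. Let $\widetilde Y$ be the minimal resolution of $Y_\Q$. The automorphism $\sigma$ lifts to $\widetilde Y$.

For a smooth variety $X$ over $\Q$ one has $\Br(X\times\G_m)=\Br X\oplus H^1(X,\Q/\Z)$. As the only roots of unity in $\Q$ are $\pm1$, every class on the split torus with coordinates $t_1,\ldots,t_d$ therefore has the form
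\begin{equation}\label{eq:torus}
 \text{constant}+\sum_i(t_i,\chi_i)+\sum_{i<j}\epsilon_{ij}(t_i,t_j),
\end{equation}
with $\chi_i\in H^1(\Q,\Q/\Z)$ and $\epsilon_{ij}\in\Z/2$. We write $[f]$ for the quadratic character attached to $\sqrt f$.

\begin{lemma}\label{lem:brauer}
If $(x,\chi)+(y,\psi)+\epsilon(x,y)$ lies in $\Br\widetilde Y$, then $\chi|_{\Q(\beta)}=\epsilon[\beta]$ and $\psi|_{\Q(\alpha)}=\epsilon[\alpha]$ for all roots $\alpha$ of $A$ and $\beta$ of $B$. In particular, $\Br\widetilde Y\subset\Br\Q+\calb$.
\end{lemma}

\begin{proof}
The map $t\mapsto(t,\beta,A^*(t)/\beta)$ from $\A^1_{\Q(\beta)}$ to $Y$ lifts to $\widetilde Y$. The pulled-back class has residue $\pm\chi|_{\Q(\beta)}+\epsilon[\beta]$ at $t=0$, which must vanish. So $\chi$ is trivial over $\Q(\sqrt\beta)\subset K$. The argument for $\psi$ is the same.
\end{proof}

Thus $\Br\widetilde Y$ is generated by constants and the finite group $\calb\cap\Br\widetilde Y$. By spreading out the proper map $\widetilde Y\to Y$, we see that for all large $\ell$ this finite group vanishes at every point of $Y(\Z_\ell)$ that is smooth on $Y_{\Q_\ell}$. We call an adelic point of $Y$ \emph{unobstructed} if its components are smooth points and it is orthogonal to $\Br\widetilde Y$.

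A finite family $(P_v)_{v\in S}$ is \emph{orthogonal} to a class $\xi$ if $\sum_{v\in S}\inv_v\xi(P_v)=0$. We use the following form of Harari's formal lemma.

\begin{lemma}\label{lem:formal}
Let $X$ be a smooth geometrically integral variety over $\Q$ with a fixed model, let $X^\circ\subset X$ be a dense open subset, and let $\mathcal C\subset\Br X^\circ$ be a finite group. Suppose that a finite family of points $P_v\in X^\circ(\Q_v)$ is orthogonal to $\mathcal C\cap\Br X$. Then it becomes orthogonal to $\mathcal C$ after adjoining points $P_\ell\in X^\circ(\Q_\ell)\cap X(\Z_\ell)$ at finitely many arbitrarily large primes.
\end{lemma}

\begin{proof}
Each local point defines a character of $\mathcal C$. Let $H$ be generated by the characters that arise from $X^\circ(\Q_\ell)\cap X(\Z_\ell)$ for infinitely many $\ell$. A class outside $\Br X$ is nonzero at some such point for infinitely many $\ell$, by \cite[Th\'eor\`eme~2.1.1]{Ha} (see \cite[Theorem~13.4.1]{CTS}). So the annihilator of $H$ lies in $\Br X$, and the character of the given family belongs to $H$. Write its negative as a sum of generators, and realise these at distinct large primes.
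\end{proof}

\section{Simultaneous divisibility}\label{sec:div}

In this section we construct rational points of $T$ that are integral on $Y$ outside a given set of places.

\subsection{Primes with a large subgroup}
The following lemma adapts the argument of \cite{GM,HB} to a Chebotarev class.

\begin{lemma}\label{lem:artin}
Let $L/\Q$ be a finite Galois extension, let $\tau\in\Gal(L/\Q)$, and let $\Sigma$ be a finite set of primes containing $2$ and the primes ramified in $L$. There is $r\geq1$ with the following property. Let $\pi_1,\ldots,\pi_r\notin\Sigma$ be distinct primes, let $J$ be a power of their product, and let $\lambda\in\Z$ with $\gcd(\lambda(\lambda-1),J)=1$. Then there are infinitely many primes $\rho\equiv\lambda\pmod J$, with Frobenius conjugate to $\tau$, such that the index of $\langle\pi_1,\ldots,\pi_r\rangle$ in $\F_\rho^\times$ has all its prime factors in $\Sigma$.
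\end{lemma}

\begin{proof}
Let $\pi_\tau(X;q,h)$ count the primes $\rho\leq X$ with $\rho\equiv h\pmod q$ and Frobenius conjugate to $\tau$. By Murty--Murty \cite{MM}, there are $\delta>0$ and $0<\eta<1$, depending only on $L$ and $\tau$, such that for every $C>0$
\[
 \sum_{q\leq X^\eta}\ \max_{(h,q)=1}\Bigl|\pi_\tau(X;q,h)-\frac{\delta\operatorname{li}X}{\varphi(q)}\Bigr|\ll\frac X{(\log X)^C}.
\]
Here $q$ runs through the integers prime to $\Sigma$. Choose $r>3/\eta$.

Apply the lower bound linear sieve to the numbers $\rho-1$, with level $X^\eta/J$. It gives $\gg X/(\log X)^2$ primes $\rho\leq X$ in the required classes such that $\rho-1$ has no prime factor $q<X^{\eta/3}$ with $q\notin\Sigma$ and $q\nmid J$. The primes dividing $J$ do not divide $\rho-1$ either. If such a $\rho$ fails the conclusion, then the subgroup has order at most $Z=X^{1-\eta/3}$.

In that case the pigeonhole principle shows that $\rho$ divides the numerator of $\prod\pi_i^{k_i}-1$ for some nonzero vector with all $|k_i|\leq Z^{1/r}$. There are $O(Z)$ such numerators, each with $O(Z^{1/r})$ prime factors. So there are only $O(Z^{1+1/r})=O(X^{1-\eta^2/9})$ exceptions.
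\end{proof}

\subsection{The main construction}

\begin{proposition}\label{prop:main}
Let $S$ be a finite set of places containing $\infty$, the primes dividing $2abc$, and the primes ramified in $K$. Let $P_v=(x_v,y_v)\in T(\Q_v)$, for $v\in S$, be a family orthogonal to $\calb$. For each prime $p\in S$, let $V_p\subset T(\Z_p)$ be an open subgroup and $\phi_p$ an affine automorphism of $\Z^2$. Suppose that for at least one $p$ the second coordinate of $\phi_p^j(0)$ tends to $-\infty$.

Then for every $M_0\geq1$ there are a multiple $j\geq0$ of $M_0$ and a point $Q\in T(\Q)$ such that
\begin{enumerate}
\item $Q$ lies in the same quadrant of $T(\R)$ as $P_\infty$;
\item $Q\in p^{\phi_p^j(0)}P_pV_p$ for every prime $p\in S$;
\item $Q\in Y(\Z_\ell)$ for every prime $\ell\notin S$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix roots $\alpha$ of $A$ and $\beta$ of $B$. They are $S$-units and squares in $K$. For each prime $\pi$ that splits completely in $K$, fix an embedding $K\subset\Q_\pi$. Put
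\[
 x_S=\operatorname{sgn}(x_\infty)\prod_{p\in S}p^{v_p(x_p)},\qquad y_S=\operatorname{sgn}(y_\infty)\prod_{p\in S}p^{v_p(y_p)}.
\]

We may assume that $y_S\neq\beta$. Otherwise, add to $S$ a prime $\ell$ that splits completely in $K$, with $P_\ell=(\alpha,\ell)$, $\phi_\ell=\mathrm{id}$, and $V_\ell$ so small that $P_\ell V_\ell\subset Y(\Z_\ell)$. All of $\calb$ vanishes at $P_\ell$, and $y_S$ is multiplied by $\ell$. After a small perturbation we may also assume that $y_p\neq y_S$ for each prime $p\in S$.

Choose an integer $N\geq1$ whose prime factors are exactly the primes in $S$, divisible by $8$ and by the conductor of $K\cap\Q^{\mathrm{ab}}$, and such that
\[
 (1+N\Z_p)^2\subset V_p\quad\text{and}\quad y_p/y_S\notin1+N\Z_p\qquad(p\mid N).
\]
Let $g,h\in(\Z/N)^\times$ be the classes with components $x_p/x_S$ and $y_p/y_S$, and put $e=\gcd(h-1,N)$. Then $e$ is even, and for every $\rho\equiv h\pmod N$ it is the largest divisor of $\rho-1$ composed of primes in $S$.

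\smallskip
\textbf{Step 1: a first prime factor of $x$.}
Let $\chi$ be a character of $\Gal(K/\Q)$. Global reciprocity gives $\sum_{v\in S}\inv_v(x_S,\chi)=0$. Orthogonality to $(x,\chi)$ then gives $\sum_{p\mid N}\inv_p(x_p/x_S,\chi)=0$. This says that $\chi$, viewed as a Dirichlet character, is trivial on $g$. So $g$ acts trivially on $K\cap\Q(\mu_N)$, and the same holds for $h$.

By Chebotarev's theorem there is a prime $\pi_0\equiv g\pmod N$ that splits completely in $K$, with $\beta\not\equiv y_S\pmod{\pi_0}$. Put $x'=x_S\pi_0$. Let $h'$ be the class modulo $N\pi_0$ that is $h$ modulo $N$ and $\beta/y_S$ modulo $\pi_0$.

\smallskip
\textbf{Step 2: a Frobenius element.}
Choose a complex number $\theta$ with $\theta^e=\alpha/x'$. We claim that some $\tau\in\Gal(\overline\Q/K(\theta))$ acts on $\mu_{N\pi_0}$ by $h'$.

Put $\Omega=K(\mu_{N\pi_0})$. Since $\pi_0$ is unramified in $K(\mu_N)$,
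\[
 \Gal(\Omega/\Q)=\Gal(K(\mu_N)/\Q)\times(\Z/\pi_0)^\times.
\]
By Step~1, some $\tau_0\in\Gal(\Omega/K)$ acts on $\mu_{N\pi_0}$ by $h'$. It suffices to show that $\tau_0$ fixes $F=K(\theta)\cap\Omega$.

The extension $K(\theta)/K$ has degree $e$ and is totally ramified above $\pi_0$. Let $f=[F:K]$. The norm of $\theta$ to $F$ is $\zeta\theta^{e/f}$ for an $e$-th root of unity $\zeta\in K(\theta)$. The extension $K(\zeta)/K$ is both unramified and totally ramified above $\pi_0$, so $\zeta\in K$. Hence $\vartheta=\theta^{e/f}$ lies in $F$. It has valuation $-1/f$ at every place above $\pi_0$, and so generates $F$ over $K$.

An element of the central factor $(\Z/\pi_0)^\times$ multiplies $\vartheta$ by a root of unity and commutes with complex conjugation. It therefore fixes $\vartheta\overline\vartheta$. Thus $\vartheta\overline\vartheta\in K(\mu_N)$, and its valuation $-2/f$ above $\pi_0$ is an integer. We conclude that $f\leq2$, and so $F\subset K(\sqrt{\alpha/x'})=K(\sqrt{x'})$.

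Now $\sqrt{x'}\in\Q(\mu_{N\pi_0})$. Take any prime $q\equiv h'\pmod{N\pi_0}$ and consider the Hilbert symbols $(x',y_Sq)_v$. For $v\in S$ they equal $(x_v,y_v)_v$, and the product of these is $1$ by orthogonality to $(x,y)$. At $\pi_0$ the symbol is $1$, since $y_Sq\equiv\beta$ is a nonzero square. The only other place that can contribute is $q$. By the product formula, $x'$ is a square modulo $q$. Hence $\tau_0$ fixes $\sqrt{x'}$, which proves the claim.

Let $L$ be the Galois closure of $\Omega(\theta)$ over $\Q$. It is unramified outside the set $\Sigma$ of primes dividing $N\pi_0$. Let $r$ be given by Lemma~\ref{lem:artin} for $L$, $\tau|_L$ and $\Sigma$.

\smallskip
\textbf{Step 3: analytic interpolation.}
Choose distinct primes $\pi_1,\ldots,\pi_r\notin\Sigma$ that split completely in $K(\mu_N)$, with $\beta\not\equiv y_S\pmod{\pi_i}$. View the $\phi_p$ as elements of $\mathrm{GL}_3(\Z)$. Choose a positive multiple $M$ of $M_0$ such that every $\phi_p^M$ is the identity modulo
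\[
 e\,\varphi(N)\prod_{i=0}^r\pi_i(\pi_i-1).
\]
For integers $t\geq0$, define positive $S$-units by
\[
 (\varepsilon_1(t),\varepsilon_2(t))=\prod_{p\mid N}p^{\phi_p^{Mt}(0)}.
\]
They are $e$-th powers and are congruent to $1$ modulo $\pi_0,\ldots,\pi_r$. For each $p\mid N$ the pair lies in $p^{\phi_p^{Mt}(0)}(1+N\Z_p)^2$.

Fix $1\leq i\leq r$. Since $\pi_i$ is odd and $\phi_p^M\equiv1\pmod{\pi_i}$, the matrix $\phi_p^{Mt}=\exp(t\log\phi_p^M)$ is analytic in $t\in\Z_{\pi_i}$. Writing $\varepsilon_2(t)$ as a product of powers of the numbers $p^{\pi_i-1}$, we see that it extends to an analytic function
\[
 f_i:\Z_{\pi_i}\longrightarrow1+\pi_i\Z_{\pi_i}.
\]
This function is nonconstant by the hypothesis on the $\phi_p$. Its image therefore contains a nonempty open set $O_i$.

\smallskip
\textbf{Step 4: the choice of $y$.}
The conditions $\beta/(y_S\rho)\in O_i$, for $1\leq i\leq r$, hold for all $\rho$ in some class $\lambda$ modulo a power of $\pi_1\cdots\pi_r$. Here $\lambda\equiv\beta/y_S\not\equiv0,1\pmod{\pi_i}$. Take a prime $\rho\notin\Sigma$ in this class as in Lemma~\ref{lem:artin}, and put $y'=y_S\rho$.

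We have $\rho\equiv h'\pmod{N\pi_0}$, so $\pi_0\nmid\rho-1$. The index of $\langle\pi_1,\ldots,\pi_r\rangle$ in $\F_\rho^\times$ therefore divides $e$, and this subgroup contains every $e$-th power. Since $\tau$ fixes $K(\theta)$, that field embeds in $\Q_\rho$. So $A$ has a root $\alpha_\rho\in\F_\rho^\times$ such that $\alpha_\rho/x'$ is an $e$-th power.

\smallskip
\textbf{Step 5: the choice of $x$ and $j$.}
Choose $t_i\in\Z_{\pi_i}$ with $y'f_i(t_i)=\beta$. Take a sequence of positive integers $t$ converging to $t_i$ in $\Z_{\pi_i}$ for all $1\leq i\leq r$. After passing to a subsequence, $\varepsilon_1(t)$ is constant modulo $\rho$. It is an $e$-th power, so by Step~4 there are $k_1,\ldots,k_r\geq0$ such that
\[
 x'\pi_1^{k_1}\cdots\pi_r^{k_r}\varepsilon_1(t)\equiv\alpha_\rho\pmod\rho
\]
for every $t$ in the sequence. With these exponents fixed, take $t$ so far along the sequence that
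\[
 y'\varepsilon_2(t)\equiv\beta\pmod{\pi_i^{k_i}}\qquad(1\leq i\leq r).
\]
The same congruence holds modulo $\pi_0$, by the definition of $h'$. Put $j=Mt$ and
\[
 Q=\bigl(x_S\pi_0\pi_1^{k_1}\cdots\pi_r^{k_r}\varepsilon_1(t),\ y_S\rho\,\varepsilon_2(t)\bigr).
\]
Property (1) is clear. Property (2) holds because $\pi_0\equiv g$, $\rho\equiv h$ and $\pi_1\equiv\cdots\equiv\pi_r\equiv1$ modulo $N$. The congruences above verify \eqref{eq:integral} at $\rho,\pi_0,\ldots,\pi_r$. At the other primes outside $S$ both coordinates are units. This proves (3).
\end{proof}

\section{Approximation on surfaces}\label{sec:surfaces}

In this section we prove the approximation criterion and deduce Theorems~\ref{thm:A} and~\ref{thm:B}.

\subsection{The criterion}

\begin{theorem}\label{thm:criterion}
Let $G\in\Q[x,y]$ have $c\neq0$ and $mn\geq4$, and let $(P_v)$ be an unobstructed adelic point of $Y=Y_G$. Suppose that $P_p$ is stable or escaping for every prime $p$, and escaping for at least one. Then $(P_v)$ is approximable.
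\end{theorem}

\begin{proof}
Multiplying $G$ by a constant rescales $z$ and leaves the $x_k$ unchanged. So we may assume that $G\in\Z[x,y]$. Consider a neighbourhood
\[
 U=\prod_{p\in S}U_p\times\prod_{\ell\notin S}Y(\Z_\ell)
\]
of $(P_p)$. Enlarge $S$ so that it contains the places listed in Proposition~\ref{prop:main} and so that $(P_v)_{v\in S}$ is orthogonal to $\calb\cap\Br\widetilde Y$. Every escaping component then belongs to $S$. At the other primes of $S$, shrink $U_p$ so that it is invariant under a positive power of $\sigma$.

We may replace $(P_v)$ and $U$ by their images under $\sigma^i$, since $\sigma$ preserves $Y(\Q)$, $\Br\widetilde Y$, and $Y(\Z_\ell)$ for $\ell\notin S$. We enlarge $S$ again if necessary. By Lemma~\ref{lem:escape}, we may thus assume that at each escaping prime $P_p\in T(\Q_p)$ and
\begin{equation}\label{eq:contain}
 \sigma^j(U_p)\supset p^{\phi_p^j(0)}P_pV_p\qquad(j\geq0,\ M_0\mid j),
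\end{equation}
where the second coordinate of $\phi_p^j(0)$ tends to $-\infty$.

Move the remaining components $P_v$, $v\in S$, slightly so that they lie in $T$. By Lemma~\ref{lem:formal} applied to $T\subset\widetilde Y$, we can make the family orthogonal to $\calb$ by adding to $S$ finitely many primes $\ell$, with new points $P_\ell\in U_\ell=Y(\Z_\ell)$. At every prime of $S$ other than the escaping ones, $U_p$ is invariant under a power of $\sigma$. So \eqref{eq:contain} holds there too, with $\phi_p=\mathrm{id}$, a small $V_p$, and $M_0$ replaced by a multiple. We may also assume that $\sigma^{M_0}$ preserves each of the finitely many components of $Y(\R)$.

Let $j$ and $Q$ be given by Proposition~\ref{prop:main}. Then $\sigma^{-j}(Q)$ is a rational point of $U$ on the real component of $P_\infty$.
\end{proof}

\subsection{Reducible polynomials}
When $|\Delta|=1$, no point of $Y(\Z_p)$ is escaping. If $A$ factors, we can use the automorphism of a smaller surface instead.

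\begin{proposition}\label{prop:reducible}
If $G$ is as in Theorem~\ref{thm:A}(ii), every unobstructed adelic point of $Y_G$ is approximable.
\end{proposition}

\begin{proof}
By symmetry, we may write $A=A_1A_2$ in $\Z[x]$ with $A_2(0)=1$, $\deg A_1\geq2$ and $\deg A_2\geq1$. Let $Y'$ be the surface $xyz'=A_1+B-c$. The formula
\[
 z=z'+\frac{A_2(x)-1}x\,\bigl(xz'-B^*(y)\bigr)
\]
defines a morphism $Y'\to Y$ that is the identity on $T$. The roots of $A_1$ and $B$ are algebraic units. So Lemma~\ref{lem:good}(2) applies to $Y'$ at every prime, with all $r_k=1$.

Take an unobstructed point of $Y$ and a neighbourhood $U$ as above. Enlarge $S$ so that $\calb\cap\Br\widetilde Y$ vanishes on the smooth points in $Y(\Z_\ell)$ for $\ell\notin S$, and move the $P_v$ with $v\in S$ into $T$. Choose $t\in\Z$ with $A(t)\neq0$ and a prime $p\notin S$ dividing $A_2(t)$. Adjoin $P_p=(t,A(t))\in T(\Q_p)$. This point lies in $Y(\Z_p)$ by \eqref{eq:integral}. On $Y'$ it has $x_{-1}=\pm1/A_2(t)$, so it is escaping.

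Use Lemma~\ref{lem:formal} on $\widetilde Y$ to make the family orthogonal to $\calb$, and put $P_\ell=(1,1)$ at all remaining primes. The result is an adelic point of $T$ whose finite part lies in $U$. The group $\calb$ contains the corresponding group for $Y'$, so the point is unobstructed on $Y'$ by Lemma~\ref{lem:brauer}. Apply Theorem~\ref{thm:criterion} to $Y'$ and map the resulting points to $Y$.
\end{proof}

\subsection{Proofs of the surface theorems}

\begin{corollary}\label{cor:dense}
Let $G\in\Z[x,y]$ and $(P_v)$ be as in Theorem~\ref{thm:criterion} or Proposition~\ref{prop:reducible}, and let $U\subset Y(\Af)$ be a compact open neighbourhood of $(P_p)$. For some $N_0$, the set of rational points in $U$ on the real component of $P_\infty$ is dense in $\prod_{\ell\nmid N_0}Y(\Z_\ell)$. This set is not thin.
\end{corollary}

\begin{proof}
Let $N_0$ be divisible by enough primes. Replace finitely many components $P_\ell$ with $\ell\nmid N_0$ by arbitrary smooth points in $Y(\Z_\ell)$. The new point is unobstructed and its finite part lies in $U$. The components involved are stable, so the new point is approximable. This gives the density.

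For a thin subset of $\Q^2$ there are infinitely many primes $\ell$ such that its reduction omits a positive proportion of $\F_\ell^2$ \cite[Section~13.2]{Se}. Our set reduces onto all of $T(\F_\ell)$ for every $\ell\nmid N_0$, so it is not thin.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Apply Corollary~\ref{cor:dense} with $U=\prod_pY(\Z_p)$ to the adelic point defined by a smooth integral point. Such a point is unobstructed by global reciprocity. In case (i) use $P^*$, which satisfies the hypotheses of Theorem~\ref{thm:criterion} by Proposition~\ref{prop:chart}. In case (ii) use $(x,y)=(1,1)$.

If $G$ has nonnegative coefficients, both points are positive. The positive real locus is a connected component of $Y(\R)$ \cite[Section~2.3]{SZ}, so all the points obtained are positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Only sufficiency needs proof, and case (ii) is Proposition~\ref{prop:reducible}. In case (i) the surface is smooth, since $A$ and $B$ have simple roots. Lemma~\ref{lem:good}(2) applies at every prime, with $r_0=|c/a|^{1/m}$ and $r_1=|c/b|^{1/n}$. So every local point is stable or escaping. At the given prime, neither $r_0$ nor $r_1$ lies in $p^\Z$, and therefore every point of $Y(\Q_p)$ is escaping. Now apply Theorem~\ref{thm:criterion}.
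\end{proof}

\section{Higher dimensions}\label{sec:higher}

In this section we prove Theorems~\ref{thm:C} and~\ref{thm:D}. Rename the variables of $G$ as $x,y$ and $w=(w_3,\ldots,w_d)$, and put $W=w_3\cdots w_d$. For fixed $w$ with $W\neq0$, the fibre of $Y_G$ is the surface
\[
 Y_w:\quad xyz=G(x,y,w),
\]
and the remaining coordinate of $Y_G$ is $z/W$.

We use two standard forms of Hilbert's irreducibility theorem \cite[Chapter~9]{Se}. If $\Theta\subset\Q^k$ is thin, then its slice at a value of the first coordinate is thin in $\Q^{k-1}$, unless that value lies in a certain thin subset of $\Q$. Moreover, a thin subset of $\Q$ contains only $O(X^{1/2})$ integers of absolute value at most $X$. So we can fix coordinates one at a time, keeping the slices thin, as long as each coordinate may be chosen from an arithmetic progression or from a set of primes of positive density.

\subsection{Integral points are not thin}
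Let $G$ be as in Theorem~\ref{thm:C}, and regard it as a polynomial in $x,y$ over $R=\Z[w]$. Then $m\geq m_1\geq2$, $n\geq m_2\geq2$ and $m+n>4$. The polynomial $c(w)=G(0,0,w)$ is nonconstant, and hence so is $\Delta(w)$. By Proposition~\ref{prop:chart},
\[
 z=G/(xy)=\Phi(w;u,v)\qquad\text{with}\quad\Phi\in\Z[w][u^{\pm1},v^{\pm1}].
\]

\begin{lemma}\label{lem:twoterms}
The Laurent polynomial $\Phi(0;u,v)$ has at least two terms.
\end{lemma}

\begin{proof}
Denote specialisation at $w=0$ by a bar. We have $\bar x_1=y$ and $\bar x_2=G(0,y,0)/x$, where $\bar x_k$ is the specialisation of $\hat x_k$. Since the $\hat E_k$ are monic, the recursion specialises to nonzero functions $\bar x_k\in\Q(x,y)$ for all $k\geq1$. Thus $\bar G/(xy)=\Phi(0;\bar x_8,\bar x_9)$.

For real $\omega\leq m_2-1$, let $\deg_\omega$ be the weighted degree on $\Q(x,y)$ in which $x$ has weight $\omega$ and $y$ has weight $1$. Then $\deg_\omega\bar x_2=m_2-\omega\geq1=\deg_\omega\bar x_1$. As all $d_k\geq2$, induction shows that the degrees are nondecreasing in $k$ and satisfy
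\[
 \deg_\omega\bar x_{k+1}=d_k\deg_\omega\bar x_k-\deg_\omega\bar x_{k-1}\qquad(k\geq2).
\]
So each is an affine function of $\omega$. If $\Phi(0;u,v)$ had a single term, $\deg_\omega\bar G$ would also be affine on $(-\infty,m_2-1]$. But it equals $m_2$ for $\omega\ll0$, and it is at least $m_1(m_2-1)>m_2$ at $\omega=m_2-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Put $e=(2m+2n)!$. For large $k$ and suitable $l$, Lemma~\ref{lem:twoterms} shows that
\[
 f(w;t)=t^l\,\Phi(w;t^e,t^{ek})\in\Z[w][t]
\]
has two coefficients that do not vanish at $w=0$. Let $\delta(w)$ be their product, and let $D=\deg_tf$. Since $\delta(0)\neq0$, we can choose positive integers $\lambda_3,\ldots,\lambda_d$ that are $D!$-th powers such that all the polynomials
\[
 \delta_j=\delta(w_3,\ldots,w_{j-1},0,\lambda_{j+1},\ldots,\lambda_d)\qquad(3\leq j\leq d)
\]
have nonzero constant term.

The coordinates $(w,x,y)$ identify $Y_G$ birationally with $\A^d$. Let $\Theta\subset\Q^d$ be thin. We must find an integral point outside $\Theta$. Enlarge $\Theta$ to contain the zeros of $xy\,\Delta(\Delta^2-1)\prod_j\delta_j$.

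We choose distinct primes $w_3,\ldots,w_d$ in turn, larger than all $\lambda_i$ and keeping the slices of $\Theta$ thin. Suppose that $w_3,\ldots,w_{j-1}$ have been chosen. Then $\delta_j\neq0$ at these values, so
\[
 f_j(t)=f(w_3,\ldots,w_{j-1},0,\lambda_{j+1},\ldots,\lambda_d;t)
\]
has a nonzero root. Its splitting field $L_j$ has degree dividing $D!$. Hence the class of $\lambda_j$ acts trivially on $L_j\cap\Q(\mu_{w_3\cdots w_{j-1}})$. The primes that split completely in $L_j$ and are congruent to $\lambda_j$ modulo $w_3\cdots w_{j-1}$ therefore have positive density. Choose a large $w_j$ among them. Then $f_j$ has a root in $\F_{w_j}^\times$.

For the final vector $w$ we have $f(w;t)\equiv f_j(t)\pmod{w_j}$. So for each $j$ there is $t_j\in\Z_{w_j}^\times$ with $w_j\mid f(w;t_j)$. Also $|\Delta(w)|>1$, and the slice $\Theta_w\subset\Q^2$ is thin.

Consider the adelic point of $Y_w$ with $(u,v)=(t_j^e,t_j^{ek})$ at the prime $w_j$, for each $j$, and equal to $P^*$ at all other places. For the surface $Y_w$, the degree $[K:\Q]$ divides $e$. By Lemma~\ref{lem:brauer}, transported by $\sigma^2$, the value of a class in $\Br\widetilde Y_w$ at a point of $\sigma^{-2}(T)$ depends only on $u$ and $v$ modulo $e$-th powers. So our point has the same local invariants as the rational point $P^*$, and is unobstructed. By Proposition~\ref{prop:chart}, it is integral and satisfies the other hypotheses of Theorem~\ref{thm:criterion}. Its component at $w_j$ satisfies $w_j\mid z$.

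By Corollary~\ref{cor:dense}, the integral points of $Y_w$ with $W\mid z$ on the real component of $P^*$ do not form a thin set. One of them lies outside $\Theta_w$, and it gives the required point of $Y_G(\Z)$. This point is positive if $G$ has nonnegative coefficients.
\end{proof}

\subsection{Diagonal polynomials}
The following proof combines Theorem~\ref{thm:criterion} with Harari's fibration method \cite{Ha}.

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Let $X$ be the variety. At a singular point some $x_i$ with $i\geq1$ would vanish. So would $G$ and all $\partial G/\partial x_j$ with $j\neq i$, which contradicts $c\neq0$. Thus $X$ is smooth.

We first show that $\Br X=\Br\Q$. For $i\geq1$, the divisor $x_i=0$ is $\A^1\times Z_i$, where $Z_i$ has equation $\sum_{j\neq i}a_jx_j^{m_j}+c=0$. Since $d\geq3$, this hypersurface is geometrically integral, and it remains so when all exponents are doubled. Hence no nonempty product of distinct $x_j$ is a square in $\overline\Q(Z_i)$. The residue of a class \eqref{eq:torus} along the divisor is $\pm\chi_i+\sum_{j\neq i}\epsilon_{ij}[x_j]$. It vanishes only if $\chi_i$ and all $\epsilon_{ij}$ do, as required.

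Write $G=a_1x^{m_1}+a_2y^{m_2}+C(w)$, and let $X^\circ=\{xyWC\neq0\}$. The splitting field of $(a_1t^{2m_1}+C)(a_2t^{2m_2}+C)$ over $\Q(w)$ defines an \'etale Galois cover of $\{C\neq0\}$, with group $\Gamma$. Let $\mathcal C\subset\Br X^\circ$ be generated by $(x,y)$ and the classes $(x,\chi)$, $(y,\chi)$ for characters $\chi$ of $\Gamma$. These vanish wherever $x=y=1$, so $\mathcal C\cap\Br X=0$.

Let $U=\prod_{p\in S}U_p\times\prod_{\ell\notin S}X(\Z_\ell)$ be a nonempty open set. Enlarge $S$ to contain the primes dividing $2c\prod_ia_im_i$. By the Weil bound, we may also assume that for $\ell\notin S$ every element of $\F_\ell^\times$ has the form $a_1x^{m_1}+a_2y^{m_2}$ with $x,y\in\F_\ell^\times$. Choose $P_p\in U_p\cap X^\circ(\Q_p)$ for each prime $p\in S$.

There are a prime $q\notin S$ and an integer vector $w$ with $q\nmid W$ and $q\mid C(w)\neq0$. Indeed, fix nonzero $w_4,\ldots,w_d$ so that $C$ has nonzero constant term in $w_3$, and take a large prime divisor of a nonzero value. Add $q$ to $S$, with $U_q=X(\Z_q)$ and the point $P_q$ given by this vector and $x=y=1$. By Lemma~\ref{lem:formal}, after adding further primes and integral points we may assume that $(P_p)_{p\in S}$ is orthogonal to $\mathcal C$.

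Put $C_j=c+\sum_{3\leq i\leq j}a_iw_i^{m_i}$, so that $C_2=c$ and $C_d=C$. We choose $S$-integers $w_3,\ldots,w_d$ in turn, close to the coordinates of $P_p$ for all $p\in S$. Among the primes outside $S$, we require $w_j$ to be divisible by all those dividing $w_{j-1}$ (for $j>3$), and by none dividing $C_{j-1}$. Then $w_j$ is prime to $C_j$ outside $S$, so the conditions at the next step are consistent. Each $w_j$ can be taken from an arithmetic progression. We may therefore arrange that all $w_j$ and $C_j$ are nonzero, and that the specialised Galois group is all of $\Gamma$. Then $\mathcal C$ specialises onto the group $\calb$ of $Y_w$, and no prime outside $S$ divides both $W$ and $C(w)$.

Define an adelic point of $Y_w$ as follows. At $p\in S$, keep the coordinates $x,y$ of $P_p$. At $\infty$, and at primes $\ell\notin S$ not dividing $W$, take $x=y=1$. At primes $\ell\notin S$ dividing $W$, Hensel's lemma gives $x,y\in\Z_\ell^\times$ with $G=0$. Such an $\ell$ does not divide $C(w)$, so it is unramified in $K$ and $\calb$ vanishes at this point.

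If the approximation at $S$ is close enough, the finite part of this adelic point lies in $U$, and the point is orthogonal to $\calb$. It is unobstructed by Lemma~\ref{lem:brauer}. By Lemma~\ref{lem:good}(2), all its finite components are stable or escaping. The component at $q$ is escaping, because $|x|_q=1>|C(w)/a_1|_q^{1/m_1}$. Theorem~\ref{thm:criterion} gives a rational point in $U$.
\end{proof}

\section{Examples and applications}\label{sec:examples}

We end with two consequences for Mordell's cubic equation and its diagonal analogues.

\begin{corollary}\label{cor:cubic}
If $c\in\Z$ is not a cube, the surface $xyz=x^3+y^3+c$ satisfies strong approximation.
\end{corollary}

\begin{proof}
Some prime has $3\nmid v_p(c)$, so Theorem~\ref{thm:B}(i) applies. Let $\beta^3=-c$. The cubic field $\Q(\beta)$ is not normal, so a character of $\Gal(\overline\Q/\Q)$ is determined by its restriction to $\Q(\beta)$. Also $[\beta]=[-c]$ over that field. By Lemma~\ref{lem:brauer}, every class in $\Br Y$ is a constant plus a multiple of the quaternion algebra $(-cx,-cy)$. This algebra takes both values on $T(\R)$. Hence every point of $Y(\Af)$ can be completed by a real point to an adelic point orthogonal to $\Br Y$.
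\end{proof}

\begin{corollary}
Let $k$ be a nonzero integer. Consider either the equation
\[
 x^3+y^3+c=kxyz
\]
with $c$ not a cube, or the equation
\[
 a_1x_1^{m_1}+\cdots+a_dx_d^{m_d}+c=kx_0x_1\cdots x_d
\]
under the hypotheses of Theorem~\ref{thm:D}. It has an integer solution if and only if it has a solution in $\Z_p$ for every prime $p\mid k$. In that case the integer solutions are dense in the set of solutions over $\prod_p\Z_p$.
\end{corollary}

\begin{proof}
The solutions over $\prod_p\Z_p$ form an open subset of $Y_G(\Af)$, defined by integrality and by $k\mid z$ or $k\mid x_0$ respectively. Its rational points are the integer solutions. At a prime $p\nmid k$, setting all variables of $G$ equal to $1$ gives a local solution. Now apply Corollary~\ref{cor:cubic} or Theorem~\ref{thm:D}.
\end{proof}

\begin{thebibliography}{CTWX20}

\bibitem[CTS21]{CTS} J.-L. Colliot-Th\'el\`ene and A. N. Skorobogatov, \emph{The Brauer--Grothendieck group}, Springer, 2021.

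\bibitem[CTWX20]{CTWX} J.-L. Colliot-Th\'el\`ene, D. Wei and F. Xu, \emph{Brauer--Manin obstruction for Markoff surfaces}, Ann. Sc. Norm. Super. Pisa Cl. Sci. \textbf{21} (2020); arXiv:1808.01584.

\bibitem[CW75]{CW} G. Cooke and P. J. Weinberger, \emph{On the construction of division chains in algebraic number rings, with applications to $\mathrm{SL}_2$}, Comm. Algebra \textbf{3} (1975).

\bibitem[dSGZ26]{SZ} A. de Saint Germain and R. Zhang, \emph{Positive integral points on Mordell--Schinzel surfaces}, arXiv:2611.03036.

\bibitem[GM84]{GM} R. Gupta and M. R. Murty, \emph{A remark on Artin's conjecture}, Invent. Math. \textbf{78} (1984).

\bibitem[Gre26]{Gr} B. Grechuk, \emph{Cubic Diophantine equations: integer solutions beyond direct search}, arXiv:2612.06358.

\bibitem[GS22]{GS} A. Ghosh and P. Sarnak, \emph{Integral points on Markoff type cubic surfaces}, Invent. Math. \textbf{229} (2022).

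\bibitem[Har94]{Ha} D. Harari, \emph{M\'ethode des fibrations et obstruction de Manin}, Duke Math. J. \textbf{75} (1994).

\bibitem[Har19]{Hz} Y. Harpaz, \emph{Integral points on conic log K3 surfaces}, J. Eur. Math. Soc. \textbf{21} (2019); arXiv:1511.04876.

\bibitem[HB86]{HB} D. R. Heath-Brown, \emph{Artin's conjecture for primitive roots}, Quart. J. Math. Oxford \textbf{37} (1986).

\bibitem[KL24]{KL} J. Koll\'ar and J. Li, \emph{The Mordell--Schinzel conjecture for cubic diophantine equations}, arXiv:2412.12080.

\bibitem[KVP24]{KVP} J. Koll\'ar and D. Villalobos-Paz, \emph{Cubic surfaces with infinite, discrete automorphism group}, arXiv:2410.03934.

\bibitem[LM21]{LM} D. Loughran and V. Mitankin, \emph{Integral Hasse principle and strong approximation for Markoff surfaces}, Int. Math. Res. Not. (2021); arXiv:1807.10223.

\bibitem[MM87]{MM} M. R. Murty and V. K. Murty, \emph{A variant of the Bombieri--Vinogradov theorem}, Number theory (Montreal, 1985), CMS Conf. Proc. \textbf{7}, Amer. Math. Soc., 1987, 243--272.

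\bibitem[Mor52]{Mo} L. J. Mordell, \emph{The congruence $ax^3+by^3+c\equiv0\pmod{xy}$, and integer solutions of cubic equations in three variables}, Acta Math. \textbf{88} (1952).

\bibitem[Sch15]{Sc} A. Schinzel, \emph{On the congruence $f(x)+g(y)+c\equiv0\pmod{xy}$ (completion of Mordell's proof)}, Acta Arith. \textbf{167} (2015).

\bibitem[Ser97]{Se} J.-P. Serre, \emph{Lectures on the Mordell--Weil theorem}, third edition, Vieweg, 1997.

\bibitem[Vse14]{Vs} M. Vsemirnov, \emph{Short unitriangular factorizations of $\mathrm{SL}_2(\Z[1/p])$}, Q. J. Math. \textbf{65} (2014).

\end{thebibliography}

\end{document}
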